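\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FP}{\mathbf{F}}

\begin{document}

\title[Prescribed fundamental groups at infinity]{Finitely presented groups with prescribed fundamental groups at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, raised by C\'ardenas, Lasheras, Quintero and Roy, of determining which inverse sequences occur as fundamental pro-groups of one-ended finitely presented groups. We show that $A\leftarrow A*A\leftarrow A*A*A\leftarrow\cdots$ occurs for a group with solvable word problem exactly when $A$ is recursively presented and finitely normally generated. We deduce that the general problem has no hyperarithmetical solution: the set of recursive inverse sequences that occur is $\Sigma^1_1$-complete. So is the relation of proper $2$-equivalence between finitely presented groups. The main tool is a Higman embedding in which the normal closure of the embedded group is a free product of its conjugates.
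\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a one-ended finitely presented group, and let $X$ be the universal cover of a finite complex with fundamental group $G$. The fundamental groups of smaller and smaller neighborhoods of infinity in $X$ form an inverse sequence, the \emph{fundamental pro-group} of $G$. C\'ardenas, Lasheras, Quintero and Roy \cite{CLQR} proposed classifying finitely presented groups up to \emph{proper $2$-equivalence}, a relation coarser than quasi-isometry; see also \cite[Section 2.3]{Mi}. Their program rests on the following fact.

\begin{theorem}[{\cite[Proposition 2.9]{CLQR}}]\label{clqr}
Two one-ended finitely presented groups that are semistable at infinity are proper $2$-equivalent if and only if their fundamental pro-groups are pro-isomorphic.
\end{theorem}

This leaves a realization problem and a classification problem. The first is, in effect, the open question posed in \cite{CLQR}: which inverse sequences occur? The second is to tell when two groups give the same one.

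Several things are known about realization. If $G$ has an element of infinite order and its fundamental pro-group is stable, then that pro-group is trivial or infinite cyclic \cite{GM}. The standard non-stable examples are the sequences of free powers
\[
\FP(A):\qquad A\longleftarrow A*A\longleftarrow A*A*A\longleftarrow\cdots ,
\]
in which each map kills the last factor. The product of $\Z$ with a free group of rank two realizes $\FP(\Z)$. The reflection groups of Davis \cite{Da} realize $\FP(A)$ when $A$ is the fundamental group of a homology sphere. In another direction, every recursively presented group is a subgroup of the inverse limit of the fundamental pro-group of some right-angled Artin group \cite[Theorem 2.4.110]{Mi}.

Our first result determines the free powers that occur for groups with solvable word problem. A group has \emph{finite weight} if it is the normal closure of a finite subset.

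\begin{theorem}\label{main}
For a group $A$, the following are equivalent.
\begin{enumerate}
\item $\FP(A)$ is the fundamental pro-group of a one-ended finitely presented group with solvable word problem.
\item $A$ is recursively presented and has finite weight.
\end{enumerate}
\end{theorem}

Here $A$ need not be finitely generated, nor have solvable word problem. This freedom lets us find the exact logical complexity of the two problems above.

\begin{theorem}\label{image}
The set of recursive inverse sequences of groups that are pro-isomorphic to the fundamental pro-group of a one-ended finitely presented group is $\Sigma^1_1$-complete.
\end{theorem}

\begin{theorem}\label{equivalence}
The set of pairs of finite presentations of proper $2$-equivalent groups is $\Sigma^1_1$-complete. The reduction uses only one-ended groups that are semistable at infinity.
\end{theorem}

\begin{remark}
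Theorem \ref{image} answers the realization question in a negative sense. It does not list the sequences that occur. It shows that no arithmetical or even hyperarithmetical condition can single them out, so that no criterion is logically simpler than the definition. Theorem \ref{equivalence} says the same of classification. By contrast, isomorphism of finitely presented groups is recursively enumerable. All groups that we construct are semistable, and we make no claim about the conjecture that every finitely presented group is semistable.
\end{remark}

To prove Theorem \ref{main} we embed $A$ in a finitely presented group $H$ so that the normal closure $N$ of $A$ is a free product of conjugates of $A$, and we put $G=H/N$. Decompositions of this kind go back to Cohen and Lyndon \cite{CL}. They are known for Dehn fillings along hyperbolically embedded subgroups \cite{DGO,Su}, but such subgroups of finitely presented groups are themselves finitely presented. A Higman embedding with the weaker congruence extension property is given in \cite{Wa}. Our construction uses known embedding theorems only through their statements.

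Section \ref{background} collects definitions and the results that we quote. Section \ref{necessary} proves the easy half of Theorem \ref{main}, and Section \ref{construction} contains the construction. Theorems \ref{image} and \ref{equivalence} are deduced in Section \ref{complexity}. We end with an open question.

\section{Definitions and Background}\label{background}

\subsection{Towers of groups}

A \emph{tower} $\mathbf P$ is an inverse sequence of groups $P_1\leftarrow P_2\leftarrow\cdots$. Towers $\mathbf P$ and $\mathbf R$ are \emph{pro-isomorphic} if, after passing to subsequences, there is a \emph{ladder}
\[
P_1\longleftarrow R_1\longleftarrow P_2\longleftarrow R_2\longleftarrow\cdots
\]
in which each composite of two consecutive maps is a bonding map. A tower is \emph{semistable} if it is pro-isomorphic to a tower of surjections. We write $A^{*n}$ for the $n$th term of $\FP(A)$, and we put
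\[
H^1(\mathbf P)=\varinjlim \operatorname{Hom}(P_n,\Q).
\]

An \emph{embedding} of a group $A$ in $\mathbf P$ is a compatible family of homomorphisms $\iota_n\colon A\to P_n$ that are injective for large $n$. An element $\chi\in H^1(\mathbf P)$ pulls back under an embedding to a homomorphism $\chi\iota\colon A\to\Q$. A ladder carries embeddings to embeddings and induces an isomorphism on $H^1$, compatibly with these pullbacks.

A group with non-trivial center is not a non-trivial free product. The Kurosh subgroup theorem therefore gives the following.

\begin{lemma}\label{kurosh}
A non-cyclic subgroup of a free product which has non-trivial center lies in a conjugate of a factor.
\end{lemma}

\subsection{Ends of groups}\label{ends}

Our general reference is \cite{Ge}. Let $X$ be a connected, locally finite CW complex. A subcomplex is \emph{cofinite} if it contains all but finitely many cells. Suppose that $X$ is one-ended. Then it has connected cofinite subcomplexes $O_1\supset O_2\supset\cdots$ with empty intersection. Choose a proper ray $r$ with $r[n,\infty)\subset O_n$. Moving base points along $r$ makes the groups $\pi_1(O_n,r(n))$ into a tower, the \emph{fundamental pro-group} of $X$. If this tower is semistable, then any two proper rays are properly homotopic, and the tower is independent of all choices up to pro-isomorphism. We call $X$ \emph{simply connected at infinity} if, for every $n$, all loops in some $O_m$ contract in $O_n$.

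These notions are applied to a finitely presented group $G$ by taking $X$ to be the universal cover of a finite complex with fundamental group $G$. The choice of complex does not matter. If $D$ is finitely presented, then $D\times\Z^3$ is one-ended and simply connected at infinity. If $G$ is one-ended with fundamental pro-group $\mathbf P$, there is a $G$-equivariant isomorphism
\begin{equation}\label{H2}
H^2(G;\Q G)\cong\varinjlim H^1(O_n;\Q)=H^1(\mathbf P);
\end{equation}
see \cite[Chapter 13]{Ge}. We will need the following theorem.

\begin{theorem}[Bowditch \cite{Bo}]\label{bowditch}
If $G$ is finitely presented and $H^2(G;\Q G)$ has a one-dimensional $G$-invariant subspace, then $G$ is virtually a closed surface group. In particular $H^2(G;\Q G)$ is one-dimensional.
\end{theorem}

Two finitely presented groups are \emph{proper $2$-equivalent} if there are proper cellular maps in both directions between their Cayley $2$-complexes whose composites, restricted to the $1$-skeleta, are properly homotopic to the inclusions.

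\subsection{Recursive presentations}

A \emph{recursive presentation} has finitely or countably many generators and a recursively enumerable set of relators. A \emph{recursive tower} is given by a program which, uniformly in $n$, enumerates the relators of $P_n$ and computes the images in $P_n$ of the generators of $P_{n+1}$. We identify a set of recursive towers with the set of their programs.

\begin{theorem}\label{higman}
\begin{enumerate}
\item There is a finitely presented group $\Omega$ and an algorithm which, given a recursive presentation on finitely many generators, finds words defining an embedding of the presented group in $\Omega$.
\item Every finitely generated group with solvable word problem embeds in a finitely presented group with solvable word problem, in such a way that membership in the image is decidable.
\end{enumerate}
\end{theorem}

For (1), embed the free product of all such presentations in a two-generator recursively presented group by the explicit words of \cite{HNN}, and apply Higman's theorem \cite{Hi} once. Part (2) follows from \cite[Theorem 1.1]{BORS}, which provides an embedding of bounded distortion in a finitely presented group with a recursive isoperimetric function.

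A subset of $\N$ is $\Sigma^1_1$ if it is defined by a formula ``there is $f\colon\N\to\N$ such that $\Phi$'', with $\Phi$ arithmetical. It is \emph{$\Sigma^1_1$-complete} if, in addition, every $\Sigma^1_1$ set is many-one reducible to it. Such a set is not hyperarithmetical. By a theorem of Kleene, for every $\Sigma^1_1$ set $S$ there is a uniformly computable sequence of non-empty trees $T_e\subset\N^{<\N}$ such that $e\in S$ if and only if $T_e$ has an infinite branch. See \cite[Chapter 16]{Ro}.

\section{Finite weight and recursive presentability}\label{necessary}

In this section we prove that (1) implies (2) in Theorem \ref{main}.

\begin{proposition}\label{nec}
Let $G$ be a one-ended finitely presented group with fundamental pro-group $\FP(A)$. Then $A$ has finite weight. If $G$ has solvable word problem, then $A$ is recursively presented.
\end{proposition}

\begin{proof}
Let $X$ be a Cayley $2$-complex of $G$, and write $P_n=\pi_1(O_n)$. A ladder provides maps
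\[
A\xleftarrow{\ v\ }P_m\xleftarrow{\ u\ }A^{*n}\xleftarrow{\ w\ }P_{m'}
\]
such that $vu$ and $uw$ are bonding maps. The map $w$ is surjective, because a bonding map of $\FP(A)$ factors through it.

The simply connected complex $X$ is obtained from $O_m$ by adding finitely many cells. The new vertices and edges change $P_m$ into its free product with a free group, and finitely many $2$-cells kill this free product. So $P_m$ has finite weight, and so does its quotient $A$.

Let $I=u(A^{*n})$. Since $w$ is onto, $I$ is the image of $P_{m'}\to P_m$. Since $A$ has finite weight, $\ker(vu)$ is the normal closure of a finite subset of $A^{*n}$. Hence the surjection $v\colon I\to A$ has kernel $u(\ker(vu))$, which is the normal closure of a finite subset of $I$.

If the word problem of $G$ is solvable, then $X$ and its cofinite subcomplexes are computable. We can then list the based edge loops of $O_{m'}$, and enumerate the words in these loops that contract in $O_m$. This is a recursive presentation of $I$. Adding finitely many relators gives one of $A$.
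\end{proof}

\section{Proof of Theorem \ref{main}}\label{construction}

It remains to realize $\FP(A)$. We first build the groups $H$ and $G$, and then compute the end of $G$.

\subsection{Group theory}

Let $A\le H$, and let $N$ be the normal closure of $A$ in $H$. Call $(H,A)$ a \emph{Cohen--Lyndon pair} if $N$ is the free product of the subgroups $hAh^{-1}$, where $h$ runs over a suitable transversal for $N$ in $H$. For example, $(A,A)$ is such a pair.

\begin{lemma}\label{amalgam}
Let $(H,A)$ be a Cohen--Lyndon pair, and let $H'=H*_CD$ with $C\cap N=1$. Let $N'$ be the normal closure of $A$ in $H'$. Then $(H',A)$ is a Cohen--Lyndon pair, and $H'/N'=(H/N)*_CD$.
\end{lemma}

\begin{proof}
The description of $H'/N'$ is read off from presentations. It shows that $N'\cap H=N$ and $N'\cap D=1$. Thus $N'$ acts on the Bass--Serre tree of $H'$ with trivial edge stabilizers. The quotient graph is the Bass--Serre tree of $(H/N)*_CD$. Since this is a tree, $N'$ is the free product of the stabilizers of the vertices in a lift of it \cite[Chapter I]{Se}. Vertices of type $D$ contribute trivial factors. Those of type $H$ contribute the groups $h'Nh'^{-1}$, with one $h'$ from each left coset of $N'H$ in $H'$. As $h$ runs over the given transversal for $N$, the products $h'h$ run over a transversal for $N'$.
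\end{proof}

Now let $A$ be recursively presented. Let $a_0,a_1,\dots$ list all words in the generators of $A$, and enumerate all triples for which $a_pa_q=a_r$ holds in $A$. This gives a presentation
\[
A=\langle a_0,a_1,\dots\mid a_{p(t)}a_{q(t)}=a_{r(t)}\ \ (t\in\N)\rangle
\]
with $p,q,r$ computable functions. Our aim is to distribute these relations among finitely many subgroups, each of which survives when $A$ is killed.

\medskip\noindent\textbf{Step 1.} \emph{A presentation in eight colors.}

Let $F$ be the free group on symbols $y_j,z_t$ ($j,t\in\N$), and put $V=A*F$ and $y_j'=y_ja_j$. For each $t$, abbreviate $p(t),q(t),r(t)$ to $p,q,r$ and set
\[
\bigl(s_1(t),\dots,s_6(t)\bigr)=\bigl(y_p^{-1},\ y_p',\ y_q^{-1},\ y_q',\ (y_r')^{-1},\ y_r\bigr).
\]
The product of these six elements is $a_pa_qa_r^{-1}$, which is trivial. So there are elements $z_{l,t}\in V$, with $l$ read modulo $6$, such that $z_{0,t}=z_t$ and
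\begin{equation}\tag{$R_l$}
z_{l,t}=z_{l-1,t}\,s_l(t)\qquad(t\in\N)
\end{equation}
for $l=1,\dots,6$. We call the eight families $\{y_j\}_j$, $\{y_j'\}_j$ and $\{z_{l,t}\}_t$ the \emph{colors}.

These families and the relations $R_1,\dots,R_6$ form a presentation of $V$. Indeed, eliminating $z_{1,t},\dots,z_{5,t}$ leaves the relations $s_1(t)\cdots s_6(t)=1$. The substitution $y_j'=y_ja_j$ turns these into the relations of $A$.

The relations $R_l$ involve three colors, namely $\{z_{l-1,t}\}$, $\{z_{l,t}\}$, and one of $\{y_j\}$ and $\{y_j'\}$. Let $\Lambda_l$ be this set of three colors, and let $V_l$ be the group with these generators and the relations $R_l$.

\medskip\noindent\textbf{Claim.} \emph{The composite $V_l\to V\to F$, in which the second map kills $A$, is an isomorphism.}

\medskip
The group $V_l$ is free on the $z_{l-1,t}$ together with the $y_j$ or the $y_j'$. These map to elements $z_tw_t$ and $y_j$, where each $w_t$ is a word in the $y_j$. Such elements form a basis of $F$, which proves the claim.

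It follows that each color $c$ freely generates a subgroup $E_c$ of $V$, and that $E_c$ maps isomorphically to a free factor of $F$.

\medskip\noindent\textbf{Step 2.} \emph{Enlarging the colors to finitely presented groups.}

Let $B=\Z^3$. For each color $c$, let $\Gamma_c$ be a copy of $(F(\alpha,\beta)*B)\times\Z^3$, where $F(\alpha,\beta)$ is free of rank two. Embed $E_c*B$ in $\Gamma_c$ by sending the $j$th generator of $E_c$ to $\beta^{-j}\alpha\beta^j$, and $B$ to the free factor $B$.

Let $H_1$ be obtained from $V*B$ by amalgamating each of the eight groups $\Gamma_c$ along $E_c*B$. Each $E_c*B$ injects into $F*B$. So Lemma \ref{amalgam} applies at every stage, starting from $(A,A)$. Hence $(H_1,A)$ is a Cohen--Lyndon pair. Its quotient $G_1$ by the normal closure of $A$ is obtained from $F*B$ by amalgamating the same eight groups.

Let $C_l$ be obtained from $V_l*B$ by amalgamating the three groups $\Gamma_c$ with $c\in\Lambda_l$. By the claim, the composite $C_l\to H_1\to G_1$ is the inclusion of a subtree of groups, so it is injective. Thus $C_l$ is a subgroup of $H_1$ that meets the normal closure of $A$ trivially.

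Read each letter of color $c$ as a word in $\Gamma_c$. Then Step 1 gives presentations
\begin{equation}\label{pres}
\begin{aligned}
C_l&=\langle \Gamma_c\ (c\in\Lambda_l)\mid \text{the copies of $B$ agree},\ R_l\rangle,\\
H_1&=\langle \Gamma_c\ (\text{all }c)\mid \text{the copies of $B$ agree},\ R_1,\dots,R_6\rangle .
\end{aligned}
\end{equation}
In particular, $C_l$ is finitely generated and recursively presented.

\medskip\noindent\textbf{Step 3.} \emph{Absorbing the relations.}

By Theorem \ref{higman}, $C_l$ embeds in a finitely presented group. Let $D_l$ be the product of that group with $\Z^3$. Let $H$ be obtained from $H_1$ by amalgamating each of $D_1,\dots,D_6$ along the corresponding $C_l$. Write $N$ for the normal closure of $A$ in $H$, and put $G=H/N$.

Let $J$ be the finite poset consisting of a least element $o$, the eight colors, and the numbers $1,\dots,6$, with $c<l$ when $c\in\Lambda_l$. Put $\Gamma_o=B$ and $\Gamma_l=D_l$. The groups $\Gamma_i$ ($i\in J$) and their inclusions form a commutative diagram.

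\begin{proposition}\label{groups}
The groups just constructed have the following properties.
\begin{enumerate}
\item[(a)] $(H,A)$ is a Cohen--Lyndon pair.
\item[(b)] Each $\Gamma_i$ is finitely presented, one-ended and simply connected at infinity, and it injects into $G$.
\item[(c)] $H$ is the colimit of the $\Gamma_i$. In particular, it is finitely presented.
\item[(d)] The $D_l$ can be chosen so that $G$ has solvable word problem.
\item[(e)] Alternatively, they can be chosen so that a finite presentation of $H$, and words in it for the generators of $A$, are computable from the presentation of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Six applications of Lemma \ref{amalgam} give (a). They also show that $G$ is obtained from $G_1$ by amalgamating the $D_l$ along the $C_l$. So each $\Gamma_i$ injects into $G$. Each is the product of a finitely presented group with $\Z^3$, and (b) follows.

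For (c), let $H^\circ$ be the colimit. There is an evident map $H^\circ\to H$. The relations $R_l$ hold in $D_l$, so by \eqref{pres} there is a map $H_1\to H^\circ$ that restricts to the natural map on each $\Gamma_c$. It agrees with $D_l\to H^\circ$ on $C_l$, since $C_l$ is generated by three of the $\Gamma_c$. It therefore extends to an inverse $H\to H^\circ$.

For (d), consider an amalgam $P*_CP'$ of groups with solvable word problem. Suppose that $C$ is given by corresponding computable generating sequences in the two factors, and that membership in $C$ is decidable in both. Then reduced forms can be computed. So the amalgam has solvable word problem, and a subgroup of $P$ with decidable membership in $P$ has decidable membership in the amalgam.

Membership in $E_c*B$ is decidable in $F*B$, by the computable change of basis in the claim. It is also decidable in $\Gamma_c$, by rewriting words in the letters $\beta^{-j}\alpha\beta^j$. Attach the $\Gamma_c$ to $F*B$ one at a time, beginning with those in $\Lambda_l$. We find that $C_l$ and $G_1$ have solvable word problem, and that membership in $C_l$ is decidable in $G_1$. Now choose the $D_l$ by Theorem \ref{higman}(2) and attach them one at a time. This proves (d).

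For (e), take $D_l=\Omega\times\Z^3$ and use Theorem \ref{higman}(1). The presentations \eqref{pres} are computable from that of $A$, and $a_j=y_j^{-1}y_j'$.
\end{proof}

\subsection{The end of $G$}

We now build a complex for $H$ out of complexes for the $\Gamma_i$. The point is that the cover with fundamental group $N$ contributes nothing at infinity beyond $N$ itself. The argument is in the spirit of the combination theorems for simple connectivity at infinity surveyed in \cite{Mi}.

Choose a finite presentation complex $K_o$ for $B$, and extend it to a finite presentation complex $K_c$ for each $\Gamma_c$. Extend the union along $K_o$ of the three $K_c$ with $c\in\Lambda_l$ to a finite presentation complex $K_l$ for $D_l$. Let $K$ be the union of all the $K_i$, with no further identifications. By Proposition \ref{groups}(c), $\pi_1(K)=H$.

Let $|J|$ be the order complex of $J$. For a closed simplex $\sigma$ of $|J|$, let $i(\sigma)$ be its least vertex. Put
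\[
Y=\bigcup_\sigma K_{i(\sigma)}\times\sigma\ \subset\ K\times|J| .
\]
Each open cell of $K$ lies in a least $K_i$. Its preimage in $Y$ is the product of that cell with the order complex of $\{i'\in J: i'\ge i\}$, which is a cone. Hence $Y\to K$ is a homotopy equivalence.

Let $\widehat K\to K$ be the cover with fundamental group $N$, and let $\widehat K_i$ be the preimage of $K_i$. The corresponding cover of $Y$ is
\[
\widehat Y=\bigcup_\sigma\widehat K_{i(\sigma)}\times\sigma .
\]
Call the components of $\widehat K_i$ the \emph{pieces of type $i$}. By Proposition \ref{groups}(b), each piece is a universal cover of $K_i$. So it is simply connected, one-ended, and simply connected at infinity.

A \emph{trimming} $U$ is a family of cofinite subcomplexes $U_i\subset\widehat K_i$ such that
\begin{itemize}
\item $U_i\subset U_{i'}$ whenever $i<i'$, and
\item $U_i$ meets each piece of type $i$ in a connected set.
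\end{itemize}
It determines a cofinite subcomplex $Y(U)=\bigcup_\sigma U_{i(\sigma)}\times\sigma$ of $\widehat Y$.

\begin{lemma}\label{trim}
\begin{enumerate}
\item Every cofinite subcomplex of $\widehat Y$ contains some $Y(U)$.
\item $Y(U)$ is connected, and $\pi_1(Y(U))\to\pi_1(\widehat Y)=N$ is onto. Its kernel is normally generated by the loops that lie in the sets $U_i\times\{i\}$.
\item For every trimming $U$ there is an arbitrarily small trimming $U'\subset U$ such that the kernel of $\pi_1(Y(U'))\to N$ maps trivially to $\pi_1(Y(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cofinite subcomplex of $\widehat K_i$ contains all but finitely many pieces, and each piece is one-ended. So it contains a cofinite subcomplex that meets every piece in a connected set. Choosing the $U_i$ in decreasing order of $i$, we obtain trimmings with each $U_i$ inside any prescribed cofinite subcomplex. This gives (1).

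For (2), recover $\widehat Y$ from $Y(U)$ by adding the sets $S\times\sigma$ in order of increasing $\dim\sigma$, where $S$ runs over the pieces of type $i=i(\sigma)$. Only finitely many of these additions change anything. The set $S\times\sigma$ is attached along
\[
\bigl((S\cap U_i)\times\sigma\bigr)\cup\bigl(S\times\partial\sigma\bigr).
\]
If $\dim\sigma=0$, we glue a simply connected space along a connected one. This does not affect $\pi_0$, and by van Kampen's theorem its only effect on $\pi_1$ is to kill the loops of $S\cap U_i$. If $\dim\sigma\ge1$, note that the pair $(S,S\cap U_i)$ is $1$-connected. Its product with $(\sigma,\partial\sigma)$ is then $2$-connected, so the attachment affects neither $\pi_0$ nor $\pi_1$. This proves (2).

For (3), consider the finitely many pieces $S$ that are not contained in the corresponding $U_i$. Each is simply connected at infinity, so it has a cofinite subcomplex whose loops contract in $S\cap U_i$. Choose $U'\subset U$ so that $S\cap U'_i$ lies in that subcomplex. Every other piece lies in $U_i$ and is simply connected. So all loops in $U_i'$ contract in $U_i$, and (3) follows from (2).
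\end{proof}

\begin{proposition}\label{end}
If $A$ has finite weight, then $G$ is finitely presented and one-ended, and its fundamental pro-group is $\FP(A)$.
\end{proposition}

\begin{proof}
Let $m_1,\dots,m_k$ normally generate $A$. They normally generate $N$ in $H$. Attach $2$-cells $e_1,\dots,e_k$ to $Y$ along edge loops representing them. The result is a finite complex with fundamental group $G$. Its universal cover is
\[
X=\widehat Y\cup\{ge_\nu : g\in G,\ 1\le\nu\le k\}.
\]

By Proposition \ref{groups}(a), $N$ is the free product of groups $A_g=h_gAh_g^{-1}$ ($g\in G$), where $h_g\in H$ maps to $g$. The boundary of $ge_\nu$ represents the $N$-conjugacy class of $h_gm_\nu h_g^{-1}$. So the $k$ cells at $g$ kill exactly the normal closure of the factor $A_g$. For a finite set $\Phi\subset G$, let $X_\Phi$ be $X$ with the open cells $ge_\nu$ ($g\in\Phi$) removed. Then
\begin{equation}\label{XF}
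\pi_1(X_\Phi)=\mathop{\ast}_{g\in\Phi}A_g ,
\end{equation}
and enlarging $\Phi$ corresponds to adding factors, the inclusion maps inducing the projections.

Using Lemma \ref{trim}, choose trimmings $U^1\supset U^2\supset\cdots$ with $\bigcap_n Y(U^n)=\emptyset$, each related to the previous one as in part (3). The group $G$ is infinite, since it contains $B$. Choose strictly increasing finite sets $\Phi_n$ exhausting $G$, such that the boundary of $ge_\nu$ lies in $Y(U^n)$ whenever $g\notin\Phi_n$. Put
\[
O_n=Y(U^n)\cup\{ge_\nu : g\notin\Phi_n,\ 1\le\nu\le k\}.
\]
These are nested, connected, cofinite subcomplexes of $X$ with empty intersection. So $X$ is one-ended. Choose a base ray $r$ with $r[n,\infty)\subset Y(U^n)$.

The complexes $O_n$ and $X_{\Phi_n}$ are obtained from $Y(U^n)$ and $\widehat Y$ by attaching the same $2$-cells. Hence inclusion induces a surjection
\[
\theta_n\colon\pi_1(O_n)\to\pi_1(X_{\Phi_n}),
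\]
whose kernel is normally generated by the image of $\ker(\pi_1(Y(U^n))\to N)$. By the choice of the trimmings, the bonding map $\pi_1(O_{n+1})\to\pi_1(O_n)$ kills $\ker\theta_{n+1}$. It therefore factors as $d_n\theta_{n+1}$. Since $\theta_{n+1}$ is onto, $\theta_nd_n$ is the bonding map of the tower $\{\pi_1(X_{\Phi_n})\}$. Thus the $\theta_n$ and $d_n$ form a ladder.

The whole ray $r$ lies in every $X_{\Phi_n}$, so all base points of the latter tower can be moved back along $r$ to a single point. By \eqref{XF}, that tower is a subsequence of $\FP(A)$.
\end{proof}

Propositions \ref{nec}, \ref{groups}(d) and \ref{end} prove Theorem \ref{main}.

\begin{remark}\label{effective}
With the choice in Proposition \ref{groups}(e), a finite presentation of $G$ is computable from a recursive presentation of $A$ and a list of normal generators. This is the version used to prove Theorem \ref{equivalence}.
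\end{remark}

\section{Proofs of Theorems \ref{image} and \ref{equivalence}}\label{complexity}

Both sets are $\Sigma^1_1$. The Cayley complex of a finite presentation is arithmetical, uniformly in the presentation. Cellular maps and homotopies can be described by assigning edge paths and van Kampen diagrams to cells, so they are coded by functions $\N\to\N$. The same is true of neighborhoods of infinity, base rays and ladders. The conditions imposed on these data, properness included, are arithmetical.

For completeness we code trees by abelian $p$-groups. This device is standard in computable algebra; see \cite{GK}. Let $T\subset\N^{<\N}$ be a non-empty tree, and write $\tau^-$ for the parent of a node $\tau$. Let $L_T$ be the abelian group with generators $x_\tau$ ($\tau\in T$) and relations
\[
x_\emptyset=0,\qquad 3x_\tau=x_{\tau^-}\quad(\tau\ne\emptyset).
\]

\begin{lemma}\label{tree}
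$L_T$ contains the Pr\"ufer group $\Z(3^\infty)$ if and only if $T$ has an infinite branch.
\end{lemma}

\begin{proof}
By carrying toward the root, every element can be written as a finite sum $\sum_{\tau\neq\emptyset} c_\tau x_\tau$ with $c_\tau\in\{0,1,2\}$. This expression is unique. For a finite tree with $n$ non-root nodes the relation matrix is triangular, so the group has order $3^n$; the general case follows by passing to the direct limit. In particular, the generators along an infinite branch are non-zero, and they generate a copy of $\Z(3^\infty)$.

If there is no infinite branch, $T$ has an ordinal rank function in which parents have larger rank than their children. For $u\ne0$, let $\rho(u)$ be the least rank of a node in the expression for $u$. The expression for $3u$ involves only proper ancestors of these nodes, so $\rho(3u)>\rho(u)$ whenever $3u\neq0$. A copy of $\Z(3^\infty)$ would give an infinite descending sequence of ordinals.
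\end{proof}

Let $M_T$ be the direct sum of countably infinitely many copies of $L_T$, and let $M_T'=M_T\oplus\Z(3^\infty)$. Put
\[
A_T=M_T\rtimes\langle s\rangle,\qquad A_T'=M_T'\rtimes\langle s\rangle,
\]
where $s$ has infinite order and acts by $-1$. Multiplication by $2$ is onto in a $3$-group. So both groups are normally generated by $s$ and have infinite cyclic abelianization. For computable $T$ they have recursive presentations, uniformly in $T$. The group $A_T'$ is not cyclic and $s^2$ is central in it, so Lemma \ref{kurosh} applies to it.

\begin{lemma}\label{dichotomy}
If $T$ has an infinite branch, then $A_T\cong A_T'$. Otherwise $A_T'$ does not embed in $A_T$.
\end{lemma}

\begin{proof}
In the first case $\Z(3^\infty)$ is a direct summand of $L_T$, being divisible. So $M_T$ has infinitely many such summands, and $M_T\cong M_T'$. In the second case $M_T$ contains no copy of $\Z(3^\infty)$, because some projection of such a copy would be a copy in $L_T$. Since $M_T$ is the set of torsion elements of $A_T$, the lemma follows.
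\end{proof}

By Kleene's theorem, it now suffices to reduce the property of having an infinite branch to each of our two problems.

\begin{proof}[Proof of Theorem \ref{equivalence}]
Given a computable tree $T$, use Remark \ref{effective} to compute finite presentations of one-ended groups $G_T$ and $G_T'$ with fundamental pro-groups $\FP(A_T)$ and $\FP(A_T')$. Both groups are semistable at infinity.

If $T$ has an infinite branch, the two towers are isomorphic. So $G_T$ and $G'_T$ are proper $2$-equivalent by Theorem \ref{clqr}.

Conversely, suppose that they are proper $2$-equivalent. Then the towers are pro-isomorphic. The first factor embeds $A_T'$ in $\FP(A_T')$, so $A_T'$ embeds in some $A_T^{*n}$. By Lemma \ref{kurosh} it embeds in $A_T$. By Lemma \ref{dichotomy}, $T$ has an infinite branch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
Given a computable tree $T$, let $\mathbf R$ be the recursive tower with
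\[
R_n=A_T*(A_T')^{*n},
\]
whose bonding maps kill the last factor. If $T$ has an infinite branch, then $\mathbf R$ is pro-isomorphic to $\FP(A_T)$, which occurs by Theorem \ref{main}.

Suppose that $T$ has no infinite branch, and that $\mathbf R$ is nevertheless the fundamental pro-group of a one-ended finitely presented group $G$. We will find a $G$-invariant line in $H^2(G;\Q G)$.

The space $H^1(\mathbf R)$ has a basis $\chi_0,\chi_1,\dots$, where $\chi_n$ sends $s$ to $1$ in the factor numbered $n$ and kills the other factors. Here $A_T$ is the factor numbered $0$. Define
\[
\mathcal L=\{\chi\in H^1(\mathbf R) : \chi\iota=0\text{ for every embedding $\iota$ of $A_T'$ in $\mathbf R$}\}.
\]
Each factor numbered $n\ge1$ provides an embedding, so $\mathcal L\subset\Q\chi_0$. On the other hand, let $\iota$ be any embedding and take $n$ large. By Lemma \ref{kurosh}, $\iota_n(A_T')$ lies in a conjugate of a factor of $R_n$. By Lemma \ref{dichotomy}, that factor is not $A_T$. Hence $\chi_0\iota=0$, and $\mathcal L=\Q\chi_0$. By its definition, $\mathcal L$ is preserved by every pro-isomorphism of $\mathbf R$ with itself.

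Since $\mathbf R$ is semistable, each $g\in G$ carries the base ray $r$ to a ray $gr$ that is properly homotopic to $r$. The deck transformation $g$, followed by the change of base ray, gives a pro-isomorphism of $\mathbf R$ with itself. A change of base point does not affect first cohomology, so this pro-isomorphism induces the action of $g$ on \eqref{H2}. Thus $\mathcal L$ is a one-dimensional $G$-invariant subspace of $H^2(G;\Q G)$. But $H^2(G;\Q G)\cong H^1(\mathbf R)$ is infinite-dimensional, contradicting Theorem \ref{bowditch}.
\end{proof}

\section{An Open Question}

The hypothesis on the word problem in Theorem \ref{main} was used only in the last paragraph of the proof of Proposition \ref{nec}. To certify that a loop contracts in a neighborhood of infinity, one must check that a van Kampen diagram avoids a given finite set. This requires knowing that certain words are \emph{not} trivial in $G$. For an arbitrary finitely presented $G$, the proof shows only that $A$ has finite weight and has a presentation that is recursively enumerable relative to the word problem of $G$. We have not closed this gap.

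\medskip\noindent\textbf{Question.} \emph{Is there a one-ended finitely presented group with fundamental pro-group $\FP(A)$, where $A$ has no recursive presentation?}

\end{document}
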